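# Exact adaptive constants for sup-norm density estimation with an efficient distribution function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné and Nickl constructed a density estimator that is rate-adaptive in sup-norm over a bounded range of Hölder classes and whose primitive is efficient for the distribution function. We construct an estimator with the same properties that adapts to all smoothness levels and attains the best possible asymptotic constant for every smoothness $\beta\ge1$. The smoothness, the Hölder radius and the height of the density are all unknown. In expected sup-norm loss, the exact price of adaptation is the factor $(3/2)^{\beta/(2\beta+1)}$. In probability, this factor disappears. We also show that these constants are unattainable for small $\beta$.

## 1. Results

Let $X_1,\dots,X_n$ be i.i.d. on $\mathbb R$ with law $P$, density $f$ and distribution function $F$. Write $P_n,F_n$ for the empirical versions and $\|\cdot\|$ for the $L^2(\mathbb R)$ norm. For $\beta=k+\alpha>0$ with $k=\lfloor\beta\rfloor$, and continuous $g$, put
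$$[g]_\beta=\operatorname*{ess\,sup}_{x\ne y}\frac{|g^{(k)}(x)-g^{(k)}(y)|}{|x-y|^\alpha}.$$
For integer $\beta$ this is the oscillation of the weak derivative $g^{(k)}$.

Let $\mathcal D(\beta,L,M)$ be the set of densities with $[f]_\beta\le L$ and $\|f\|_\infty\le M$. Call $M$ *effective* if it is at most the supremum of $\|f\|_\infty$ over densities with $[f]_\beta\le L$. A larger $M$ can be lowered to that value without changing the class. Throughout,
$$a=\frac1{2\beta+1},\qquad b=1-a,\qquad A_\beta=\sup\{u(0):[u]_\beta\le1,\ \|u\|\le1\},$$
$$\psi_n=\psi_n(\beta,L,M)=A_\beta L^a\Big(\frac{2aM\log n}{n}\Big)^{b/2}.$$
The *risk constants* of a sequence of estimators $\hat f_n$ on $\mathcal D=\mathcal D(\beta,L,M)$ are
$$\mathcal R_q=\limsup_n\sup_{f\in\mathcal D}\frac{(E\|\hat f_n-f\|_\infty^q)^{1/q}}{\psi_n}\quad(q>0),$$
$$\mathcal R_0=\inf\Big\{z:\sup_{f\in\mathcal D}\Pr(\|\hat f_n-f\|_\infty>z\psi_n)\to0\Big\}.$$

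### Previous results

Giné and Nickl [7, Theorem 3] fix $r<\infty$ and construct an estimator with three properties. Its primitive satisfies Donsker's theorem, it is consistent for uniformly continuous $f$, and $\mathcal R_1<\infty$ for all $\beta\le r$. See also [5, 6], and [2] for the plug-in problem. Lepski [13] proved multivariate sup-norm oracle inequalities. Maillard [14] obtained the optimal dependence on $L$ and $M$, up to a factor depending on smoothness and dimension. None of these results gives the optimal constant.

For *known* parameters, the exact asymptotics $\psi_n$ are due to Korostelev [9] and Donoho [4] in Gaussian models, and to Korostelev and Nussbaum [10] for densities on $[0,1]$.

Adaptive sup-norm constants have been studied in Gaussian white noise. Lepski [12] showed that adaptation costs a constant factor under power losses. Tsybakov [15] bounded this factor for Sobolev classes. Bertin [1] found exact adaptive constants for anisotropic Hölder classes. The factor $\kappa$ below is of the type found in these papers. To my knowledge, their Hölder results concern smoothness at most $1$ and a known radius. For densities, I know of exact adaptive constants of this type only at a fixed point [3].

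### New results

Fix a smoothness cap $r\in(0,\infty]$ and a loss exponent $q\in[0,\infty)$. Define
$$\tau_*^2=1+q\,\frac{r-\beta}{2r+1}\quad\Big(=1+\frac q2\text{ if }r=\infty\Big),\qquad \kappa(\beta)=\tau_*^{\,b}.$$

**Theorem 1.** There is an estimator $\hat f_n$, depending only on the data, $r$ and $q$, with the following properties. Here $\hat F_n(x)=\int_{-\infty}^x\hat f_n$ and $M$ is arbitrary.

1. $\sqrt n\,E\|\hat F_n-F_n\|_\infty\to0$ uniformly over $\|f\|_\infty\le M$. Hence $\sqrt n(\hat F_n-F)$ converges in law in $\ell^\infty(\mathbb R)$ to the $P$-Brownian bridge, uniformly over these $f$.
2. $E\|\hat f_n-f\|_\infty\le2\omega_f(n^{-1/2})+o(1)$ uniformly over $\|f\|_\infty\le M$, where $\omega_f$ is the modulus of continuity.
3. For all real $\beta\in(0,r]$ and all $L>0$,
$$\mathcal R_q(\beta,L,M)\le\bar\kappa(\beta):=\begin{cases}\kappa(\beta),&\beta\ge1,\\ \max\{\kappa(\beta),3/2\},&\beta<1.\end{cases}$$

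**Theorem 2.** Let $M$ be effective and let $\tilde f_n$ be any estimators. Then
$$\sup_{f\in\mathcal D(\beta,L,M)}\Pr(\|\tilde f_n-f\|_\infty>z\psi_n)\to1$$
in each of the following cases:

(a) $z<1$ and $\beta$ is not an even integer;

(b) $z<\kappa(\beta)$, $\beta<r$, and $\tilde f_n$ is rate-adaptive, meaning that $\mathcal R_q(\beta',L',M')<\infty$ for all $\beta'<r$ and all $L',M'$.

The Hölder ball of radius $D$ in [7] lies in $\mathcal D(\beta,2D,D)$, so our estimator has all the properties in [7, Theorem 3]. In addition, $r=\infty$ is allowed. For $1\le\beta<r$, **no rate-adaptive estimator has a smaller constant on even one ball**.

For example, take $r=\infty$ and $q=1$. On densities with $|f'|\le L$ and $f\le M$,
$$E\|\hat f_n-f\|_\infty\le(1+o(1))\Big(\frac{3LM\log n}{2n}\Big)^{1/3}.$$
For $q=0$ we have $\kappa=1$. One estimator is then exactly minimax in probability on all classes with $\beta\ge1$ not an even integer, and is also efficient for $F$.

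For $\beta<1$, Theorem 1 is within a factor $3/2$ of the lower bound. I do not determine the exact constant there in general, but some restriction on $\beta$ is necessary.

**Proposition 3.** Let $q=0$ or $1\le q\le3$. For every sufficiently small $\beta>0$ there are $L'<L$ and $M$ such that all estimators satisfy
$$\max\{\mathcal R_q(\beta,L',M),\mathcal R_q(\beta,L,M)\}>(1+q/2)^{\beta/(2\beta+1)}.$$

**Method.** We combine Lepski's method [11] with optimal recovery kernels [4]. The usual analysis of Lepski's method counts the noise twice, once in the threshold and once in the error. Lemma 7 avoids this. A local shape of $f$ can meet large noise only if it occurs at many places, and then it also meets large noise of the sign that exposes it to the tests. A bounded nonlinear correction turns this trade-off into the exact constant. As in [7], the aim is an existence theorem rather than a practical procedure.

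## 2. Nearly optimal kernels

A *kernel of order $j$* is a function $K\in C_c^\infty$ with $\int K=1$ and vanishing moments of orders $1,\dots,j$. Write $\varphi_h=h^{-1}\varphi(\cdot/h)$. For $j\ge k$ put
$$B_\beta(K)=\sup_{[g]_\beta\le1}\Big|g(0)-\int Kg\Big|,$$
$$A_\beta(K)=\min_{h>0}\big(h^\beta B_\beta(K)+h^{-1/2}\|K\|\big)=\Big(\frac{B_\beta(K)}a\Big)^a\Big(\frac{\|K\|}b\Big)^b .$$
Then $\|K_h*f-f\|_\infty\le[f]_\beta B_\beta(K)h^\beta$ and $A_\beta\le A_\beta(K)<\infty$. Given $\varepsilon\in(0,1)$, call $K$ *good for $\beta$* if $(1-\varepsilon^2)A_\beta(K)<A_\beta$.

We use the standard fact that bounds on $|g|$ and $[g]_\beta$ bound all derivatives of $g$ up to order $k$.

**Lemma 4.**

(a) $A_\beta$ is the supremum of $u(0)/([u]_\beta^a\|u\|^b)$ over nonzero even $u\in C_c^\infty$ with $\int u=0$.

(b) Good kernels of every order $j\ge k$ exist.

(c) A kernel that is good for $\beta$ is good on a neighbourhood of $\beta$ relative to $[k,k+1)$.

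*Proof.* (a) The ratio is invariant under scaling and dilation, so it is at most $A_\beta$. Conversely, let $[u]_\beta\le1$ and $\|u\|\le1$. Then $|u|\le A_\beta$, so $u,\dots,u^{(k)}$ are bounded.

Multiply $u$ by a cutoff $\chi(\cdot/R)$, where $0\le\chi\le1=\chi(0)$. By Leibniz's rule the seminorm is at most $1+o(1)$ as $R\to\infty$. For $\alpha=0$ this uses that $u^{(k)}$ takes values in an interval of length $1$, which contains $0$ because $u$ is bounded. Now mollify and symmetrize. Finally subtract a multiple of $\chi_{R'}$, with $\chi$ even and $R'$ large, to make the integral zero.

(b) The set $\mathcal F=\{g:[g]_\beta\le1,\ |g(x)|\le|x|^\beta\}$ is convex and compact for locally uniform convergence. Modulo polynomials of degree at most $k$, it is the whole unit ball. Thus
$$B_\beta(K)+\|K\|=\max_{g\in\mathcal F,\ \|u\|\le1}\Big[g(0)+\int K(u-g)\Big].$$
Give the $L^2$ ball its weak topology. By Sion's minimax theorem, the infimum over kernels of order $j$ commutes with the maximum.

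The inner infimum is $-\infty$ unless $u-g$ is a polynomial. Its degree is then at most $k$, since $u\in L^2$ and $|g(x)|\le|x|^\beta$. In that case $[u]_\beta\le1$, and the bracket equals $u(0)\le A_\beta$. Hence $\inf_KA_\beta(K)=A_\beta$.

(c) By (a), $A_\beta$ is lower semicontinuous on $[k,k+1)$. Integration by parts gives $g(0)-\int Kg=\int g^{(k)}dQ$ for a compactly supported signed measure $Q$ of mass zero. By Kantorovich duality, $B_\beta(K)=\inf_\pi\int|x-y|^\alpha d\pi$ over couplings $\pi$ of $Q^+$ and $Q^-$. (For $\alpha=0$, both sides equal $Q^+(\mathbb R)$.) So $A_\beta(K)$ is upper semicontinuous. ∎

For $\lambda\ge1$ define
$$K^{(\lambda)}=\frac b{\|K\|}K_{\lambda^{-2a}},\qquad N_\lambda=\|K^{(\lambda)}-K^{(1)}\|,\qquad \nu_\lambda^2=b^2(\lambda^{2a}+1)-2b(1-a\lambda^{-b}).$$
Then $\|K^{(\lambda)}\|=b\lambda^a$. Also $\nu_1=0$, $\nu_\lambda$ is increasing, and $\nu_\lambda\le b\lambda^a$.

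**Lemma 5.** If $K$ is good for $\beta$, then $N_\lambda\le\nu_\lambda+3\varepsilon$.

*Proof.* Both $A'=A_\beta(K)$ and $N_\lambda$ are invariant under dilation of $K$. So we may assume $B_\beta(K)=aA'$ and $\|K\|=bA'$. Choose $u$ with $[u]_\beta\le1$, $\|u\|\le1$ and $u(0)\ge(1-\varepsilon^2)A'$. Since $2a\beta=b$, the bias bound gives $\int K^{(\lambda)}u\ge1-\varepsilon^2-a\lambda^{-b}$. Therefore $\|K^{(\lambda)}-bu\|^2\le\nu_\lambda^2+2\varepsilon^2$. Apply this at $\lambda$ and at $1$. ∎

## 3. The noise

Until §6.6, fix a large integer $m$ and put
$$\varepsilon=\frac1m,\qquad\gamma=\frac1{4m},\qquad\mathcal B=\{\beta\in[\varepsilon,\min(m,r)]:\beta-\lfloor\beta\rfloor\le1-\varepsilon\}.$$
Constants $C,c$ may depend on $m,q,r$. The constant in $O(\varepsilon)$ depends only on $q$. "W.h.p." means with probability tending to one. A *cell* is an interval $[ih,(i+1)h)$ with $i\in\mathbb Z$.

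**Lemma 6.** Fix a nonzero $\varphi\in C_c^\infty$ supported in $[-S,S]$, and let $n^{\gamma-1}\le h\le n^{-\gamma}$. Let $\Gamma$ be a union of $N\le\infty$ cells, and suppose $f\le v$ within distance $Sh$ of $\Gamma$. Uniformly in $f,h,\Gamma$, and in $v,z$ in compact subsets of $(0,\infty)$,
$$\Pr\Big(\sup_\Gamma|\varphi_h*(P_n-P)|>z\|\varphi\|\sqrt{\tfrac{2v\log(1/h)}{nh}}\Big)\le\min(N,1/h)\,h^{z^2-o(1)}.$$

*Proof.* Put $N'=\min(N,1/h)$ and $\xi=\sqrt{nh/v}\,\varphi_h*(P_n-P)/\|\varphi\|$. Then $\xi(x)$ is a sum of independent centred terms of size $O((nh)^{-1/2})$. Its variance is at most $w(x)=(\varphi^2)_h*f(x)/(v\|\varphi\|^2)$. We have $w\le1$ on $\Gamma$ and $\int w=1/v$, so $\int_\Gamma w\le ChN'$.

For $t=O(\sqrt{\log n})$ and $x\in\Gamma$, Bernstein's bound on the moment generating function and convexity give
$$E\cosh(t\xi(x))-1\le w(x)\,e^{(1+o(1))t^2/2}.$$
The same bound for $\varphi'$, with $t=1$, gives $\int_\Gamma E|h\xi'|^{p'}\le C_{p'}hN'$ for every $p'\ge2$.

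On each cell, a supremum is at most the mean plus the total variation. Hence
$$\sup_\Gamma\,(e^{t|\xi|}-e)_+\le h^{-1}\int_\Gamma e^{t|\xi|}1_{\{t|\xi|>1\}}(1+t|h\xi'|).$$
Let $1<p\le2$ have conjugate exponent $p'$, and note that $e^{p|y|}1_{\{|y|>1\}}\le C(\cosh py-1)$. By Hölder's inequality, the right side has expectation at most $C_p(1+t)N'e^{(p+o(1))t^2/2}$. Take $t=z\sqrt{2\log(1/h)}$. Markov's inequality gives $\Pr(\sup_\Gamma|\xi|>t)\le N'h^{(2-p)z^2-o(1)}$. Let $p\downarrow1$. ∎

Call $(\beta,L,f)$ *admissible* if $\beta\in\mathcal B$, $L\in[\varepsilon,m]$ and $f\in\mathcal D(\beta,L,m)$. These densities are uniformly equicontinuous. All asymptotic statements about admissible triples are uniform over them. Put
$$M_f=\max(\varepsilon,\|f\|_\infty),\qquad\sigma(h)=\sqrt{\frac{2M_f\log(1/h)}{nh}},\qquad h_n=\Big(\frac{\log n}n\Big)^a,$$
and $\psi=\psi_n(\beta,L,M_f)$. Then $\psi\asymp h_n^\beta\asymp\sigma(h_n)$.

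For a nonrandom $h\asymp h_n$ and $\varphi$ supported in $[-S,S]$, write
$$D_\varphi=\frac{\varphi_h*f}{\sigma(h)},\qquad Z_\varphi=\frac{\varphi_h*(P_n-P)}{\sigma(h)}.$$
Call $\varphi$ *null* if its moments of orders $0,\dots,m$ vanish. For null $\varphi$, Taylor's formula gives $\|D_\varphi\|_\infty\le C\|\varphi\|_\infty$.

Apply Bernstein's inequality to the $O(n^2)$ intervals between $i/n$-quantiles of $P$. By bracketing, w.h.p. $|(P_n-P)(I)|\le C\sqrt{h\log n/n}$ for all intervals $I$ of length at most $2Sh$. Integration by parts then shows that w.h.p., for all smooth $\varphi$ supported in $[-S,S]$,
$$\|Z_\varphi\|_\infty\le C\|\varphi'\|_1.\tag{1}$$

**Lemma 7.** Let $\mathcal G$ be a $C^1$-compact family of smooth functions supported in $[-S,S]$, and let $\delta>0$. There is a nonrandom function $s:\mathbb R\to[0,1]$, depending on $n,f,h$, such that w.h.p., for all $x$,
$$|Z_\varphi(x)|\le s(x)\|\varphi\|+\delta\qquad(\varphi\in\mathcal G),\tag{2}$$
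$$|D_\varphi(x)|+s(x)\|\varphi\|\le\|D_\varphi+Z_\varphi\|_\infty+\delta\qquad(\varphi\in\mathcal G\text{ null}).\tag{3}$$

*Proof.* By (1) and the bound on $D_\varphi$, we may assume that $\mathcal G$ is finite.

Let $\eta$ be the reciprocal of a large integer, chosen in terms of $\delta$ and $\mathcal G$. Partition $\mathbb R$ into boundedly many sets $E$ with two properties. On $E$ we have $f/M_f\in[v-\eta,v]$ for some $v\in\{\eta,2\eta,\dots,1\}$. Each $D_\varphi$ with $\varphi$ null oscillates by at most $\eta$ on $E$.

If $E$ meets $N$ cells, let $N'=\min(N,1/h)$ and define $s$ on $E$ by $N'=h^{-s^2/v}$. Equicontinuity and Lemma 6 give (2).

For (3), evaluate $D_\varphi+Z_\varphi$ at a nonrandom near-maximizer of $|D_\varphi|$. Since $\operatorname{Var}Z_\varphi(x)=O(1/\log n)$,
$$\|D_\varphi\|_\infty\le\|D_\varphi+Z_\varphi\|_\infty+o_P(1).\tag{4}$$
This proves (3) on $E$ when $s\|\varphi\|\le\delta/2$.

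Suppose instead that $s\|\varphi\|>\delta/2$. Then $v\ge s^2$ is bounded below independently of $\eta$. Choose at least $cN'$ points $x_j\in E$ more than $2Sh$ apart.

Replace the number of observations by an independent Poisson variable of mean $n$, keeping the normalization. W.h.p. at most $\sqrt n\log n$ observations are added or removed. By Chernoff's bound, w.h.p. no interval of length $2Sh$ contains more than $C(1+h\sqrt n)\log n$ of them. This is $o(nh\sigma(h))$, so $Z_\varphi$ changes by $o_P(1)$ uniformly in $x$.

After this replacement the $Z_\varphi(x_j)$ are independent. For fixed real $t$, the compound Poisson formula gives
$$\frac{\log E\exp\{t\log(1/h)Z_\varphi(x_j)\}}{\log(1/h)}=\frac{t^2f(x_j)\|\varphi\|^2}{4M_f}+o(1).$$
Put $z=s\|\varphi\|-\delta/4$. The Gärtner–Ellis lower bound, applied along subsequences, gives for either sign
$$\Pr(\pm Z_\varphi(x_j)>z)\ge h^{z^2/((v-\eta)\|\varphi\|^2)+o(1)}\ge h^{s^2/v-c}=h^{-c}/N',$$
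provided $\eta$ is small. So w.h.p. some $Z_\varphi(x_j)$ has modulus above $z$ and the sign of $D_\varphi(x_j)$. As $D_\varphi$ oscillates by at most $\eta$ on $E$, (3) follows. ∎

## 4. Three inequalities

For $\ell,\lambda\ge1$ and $s\in[0,1]$ put
$$U_\lambda(\ell,s)=a\ell\lambda^{-b}+bs\lambda^a,\qquad V(\ell,s)=a+bs+(\ell+1)^a(1-s)^b,$$
$$c_\lambda(\ell)=a+a(\ell+1)\lambda^{-b}.$$

**Lemma 8.** Let $\beta\ge1$ and $\ell_0=1.43^3$.

(a) If $\ell\le\ell_0$, then $\min\{U_1(\ell,s),\ \inf_\lambda[c_\lambda(\ell)+bs+(1-s)\nu_\lambda]\}\le\ell^a$.

(b) If $\ell\ge\ell_0$, some $\lambda\in(1,5^{\beta+1}\ell]$ satisfies
$$c_\lambda(\ell)+\frac{b\lambda^{2a}}{2\sqrt{\lambda^{2a}-1}}\le\ell^a.$$

(c) For all $(\ell,s)$ and $(\ell',s')$, with $\Lambda=\ell+\ell'-1$,
$$\min\{U_\Lambda(\ell,s)+U_\Lambda(\ell',s'),\ V(\ell,s)+V(\ell',s')\}\le\ell^a+\ell'^a.$$

*Proof.* Note that $a\le1/3$.

(a) Let $D_0=(a\ell+b-\ell^a)/b$. If $1-s\ge D_0$, then $U_1\le\ell^a$. So assume $1-s<D_0$, and write $\ell=(1+y)^3$ with $0<y\le0.43$. Choose $\lambda$ so that $t=\lambda^{-b}=(1.05y)^2$. Then $t\le0.204$.

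Concavity gives $t^{-1/\beta}\le1+(1/t-1)/\beta$, and hence $\nu_\lambda^2\le2ab(1-t)^2/t$. Thus $\nu_\lambda\le\bar\nu:=\frac23(1-t)/\sqrt t$, and $\bar\nu>1>b$. With $\bar\nu$ in place of $\nu_\lambda$, the bracket therefore increases with $1-s$. It suffices to treat $1-s=D_0$, that is, to prove
$$\bar\nu D_0/a\le\ell-1-(\ell+1)t.$$
The quantity $D_0/a=\int_1^\ell b^{-1}(1-u^{-b})\,du$ decreases in $b$, so it is at most $\frac32y^2(3+y)$. It remains to check that $y^2(3+y)\le\sqrt t\,(\ell-1-2t/(1-t))$. The right side minus the left side, divided by $y^2$, is at least
$$1.05(3+3y+y^2)-2.91y-(3+y)=0.15-0.76y+1.05y^2.$$
This quadratic has negative discriminant, so it is positive.

(b) Replacing $(\ell,\lambda)$ by $(t\ell,t\lambda)$ with $t\ge1$ multiplies each term on the left by at most $t^a$. So it suffices to treat $\ell=\ell_0$. With $\lambda^{2a}=1+x^2$, the claim becomes
$$(\ell_0+1)(1+x^2)^{-\beta}+\beta\frac{(x-1)^2}x\le\Phi(a):=\int_1^{\ell_0}t^{a-1}dt.$$
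For $\beta\ge4$ take $x=1$. The left side is then below $1/4<\log\ell_0\le\Phi(a)$.

For $\beta=u^2$ with $1\le u\le2$, take $x=2/u$. Then $(1+x^2)^\beta\ge5$, and $\beta(x-1)^2/x=u(2-u)^2/2\le(2-u)/2$. So the left side is at most $1.285-(u-1)/2$.

On the other hand, $\Phi(1/3)=1.29$ and $0\le\Phi'\le1.43(\log\ell_0)^2/2<1$. Also $1/3-a\le\frac49(u-1)$. Hence $\Phi(a)\ge1.29-\frac49(u-1)$, which proves (b).

(c) By concavity, $\ell^a+\ell'^a\ge1+\Lambda^a$. Put $D=2-s-s'$, and suppose that the first sum exceeds $1+\Lambda^a$. This says
$$D<D_1:=\frac{b+a/\Lambda-\Lambda^{-a}}b=1-\frac1\Lambda-\frac{\Lambda^b-1}{b\Lambda}.$$
In particular $\Lambda>1$. By the inequalities of Hölder and Young, for any $\lambda\ge1$ the second sum is at most
$$2-bD+(\Lambda+3)^aD^b\le2+a(\Lambda+3)\lambda^{-b}+bD_1(\lambda^a-1).$$
Take $\lambda=\Lambda z^{2/b}$ with $z\ge1$. Use $1-\Lambda^{-a}=bD_1+a(1-1/\Lambda)$ and $b(z^{1/\beta}-1)\le2a(z-1)$. The last bound is then at most $1+\Lambda^a$ provided that
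$$(1+3/\Lambda)z^{-2}+2D_1(z-1)-(bD_1/a)\Lambda^{-a}\le1-1/\Lambda.\tag{5}$$
Now $D_1$ increases with $a$, while $bD_1/a=\int_1^\Lambda(t^{-a-1}-t^{-2})\,dt$ is positive and decreases with $a$. So it suffices to check (5) at $a=1/3$.

With $u=\Lambda^{-1/3}$, we then have $2D_1=bD_1/a=(1-u)^2(2+u)$. Take $z=1/(1-u)$. The right side of (5) minus the left side equals $u(1-u)^3(3u+2)\ge0$. ∎

## 5. The estimator for fixed $m$

The constants $C_0,R,\ell^*,\lambda^*,J$ below depend only on $m,q,r$. They are chosen in this order in §6.

**Kernels.** By Lemma 4 and compactness of $\mathcal B$, there are a finite set $\mathcal K_0$ of kernels of order $m+1$ and a piecewise constant map $\beta'\mapsto K[\beta']\in\mathcal K_0$ on $\mathcal B$ with the following property: $K[\beta']$ is good for all $\beta\in\mathcal B$ within a fixed positive distance of $\beta'$.

Add to $\mathcal K_0$ a kernel $W$ of order $m+1$ with $\|W\|_1\le2$. To obtain one, cancel the moments of a nonnegative kernel by widely dilated functions. For $K\in\mathcal K_0$, the function $G_K(x)=\int_{-\infty}^x(K-W_{1/2})$ is compactly supported and null. Let
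$$\mathcal K=\mathcal K_0\cup\{W+G_K:K\in\mathcal K_0\}.$$
All these kernels are supported in some interval $[-S,S]$.

**Grid and noise level.** Let $h_{\min}=n^{\gamma-1}$ and $\mathcal H=\{2^{i/m}h_{\min}:i\ge0\}\cap(0,n^{-\gamma}]$. Fix a nonnegative kernel $W^+$ and put $\hat M=\max(\varepsilon,\|W^+_{h_{\min}}*P_n\|_\infty)$. Define $\hat\sigma$ as $\sigma$, with $\hat M$ in place of $M_f$.

**Step 1: a pilot bandwidth.** Let $\bar h=n^{-1/(2r+1)}$, so that $\bar h=1$ if $r=\infty$, and put
$$\tau(h)^2=1+\varepsilon+\frac q2\,\frac{\log_+(\bar h/h)}{\log(1/h)}.$$
Say that $h\in\mathcal H$ *passes* if, for all $\eta\le\eta'\le h$ in $\mathcal H$ and all $K,K'\in\mathcal K$,
$$\|K_\eta*P_n-K'_{\eta'}*P_n\|_\infty\le\tau(\eta)\|K\|\hat\sigma(\eta)+C_0\hat\sigma(\eta').\tag{6}$$
If no $h$ passes, output $\hat f=W_{h_{\min}}*P_n$.

Otherwise let $h_0$ be the largest $h$ that passes. Let $\hat\beta$ be the point of $\mathcal B$ nearest to the solution $\beta'$ of $h_0=n^{-1/(2\beta'+1)}$. Steps 2 and 3 use $K=K[\hat\beta]$ and the exponents $a,b$ of $\hat\beta$.

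**Step 2: the final bandwidth.** For $h\in\mathcal H$ and $1\le\lambda\le\lambda^*$ put
$$\varrho=\|K\|\hat\sigma(h)/b,\qquad Y_\lambda=\frac{K_{h\lambda^{-2a}}*P_n}{\varrho}=\frac{(K^{(\lambda)})_h*P_n}{\hat\sigma(h)}.$$
Call $x$ *typical* if $|Y_\lambda(x)-Y_1(x)|\le a+a\lambda^{-b}+\varepsilon$ for all $\lambda\in[1,\lambda^*]$. *Accept* $h$ if both of the following hold.

- (T1) $\|Y_\lambda-Y_1\|_\infty\le a+a\lambda^{-b}+N_\lambda+\varepsilon$ for all $\lambda\in[1,\lambda^*]$.
- (T2) Atypical points fill at most a fraction $\varepsilon$ of each block $[iJh,(i+1)Jh)$.

Let $\hat h$ be the largest accepted point of $\mathcal H\cap[h_0/R^2,h_0]$. If there is none, let $\hat h=h_0$.

**Step 3: the correction.** If no bandwidth was accepted, or if $\hat\beta<1$, output $\hat f=K_{\hat h}*P_n$. Otherwise take $h=\hat h$ and put
$$T=\sup_{\substack{1\le\ell'\le\ell^*\\0\le s'\le1}}\Big\{\min\Big(Y_1+V(\ell',s'),\ \min_{1\le\lambda\le\lambda^*}[Y_\lambda+U_\lambda(\ell',s')]\Big)-\ell'^a\Big\}.$$
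Let $\Delta=0$ at typical points. At atypical points let $\Delta$ be $T-Y_1$ truncated to $[-2,2]$. Let $\bar\Delta$ be the blockwise average of $\Delta$, so that $|\bar\Delta|\le2\varepsilon$ by (T2). Output
$$\hat f=K_{\hat h}*P_n+\varrho\,(\Delta-\bar\Delta).$$
Points far from the data are typical, so $\hat f$ has compact support.

## 6. Proof of Theorem 1

### 6.1. The distribution function and consistency

In this subsection, assume only that $\|f\|_\infty\le m$. By Lemma 6, $E\hat M=O(1)$.

The primitive of $(K_h-W_{h/2})*P_n$ is $h\,(G_K)_h*P_n$. For a grid point $h\le h_0$, apply (6) to $W+G_K$ and $W$. This bounds the primitive by $Ch\hat\sigma(h)$.

Start from $K_{\hat h}$ and halve the bandwidth, using $W$ after the first step, until it is below $2h_{\min}$. At that point the primitive differs from $F_n$ by at most
$$C\sup_xP_n[x-2Sh_{\min},x+2Sh_{\min}]\le C\hat Mh_{\min}.$$
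The correction integrates to zero on each block, so its primitive is at most $4J\hat h\varrho$ in modulus. Adding these bounds and using $\hat h\le n^{-\gamma}$ gives
$$\|\hat F-F_n\|_\infty\le C(1+\hat M)\,n^{-1/2-\gamma/3}.$$
This proves part 1 for fixed $m$.

By (6), $\|\hat f-W_{h_{\min}}*P_n\|_\infty\le C\hat\sigma(h_{\min})$. The bias of $W_{h_{\min}}*P_n$ is at most $2\omega_f(Sh_{\min})$, and its expected noise tends to zero by Lemma 6. This proves part 2 for fixed $m$.

### 6.2. The pilot is rarely too small

From now on $(\beta,L,f)$ is admissible. By Lemma 6 there is an event $\Omega$, with $\Pr(\Omega^c)\le n^{-2q-1}$, on which
$$\hat M/M_f=1+o(1),\qquad\|K_h*(P_n-P)\|_\infty\le C\sigma(h)\quad(K\in\mathcal K,\ h\in\mathcal H).$$
Using the true $\beta$, define for $K\in\mathcal K_0$
$$\ell_K(h)=\frac{bLB_\beta(K)h^\beta}{a\|K\|\sigma(h)},$$
and let $h_K$ be the largest grid point with $\ell_K(h_K)\le1$.

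Put $K^\circ=K[\beta]$. The function
$$h\mapsto LB_\beta(K^\circ)h^\beta+\tau_*\|K^\circ\|\sqrt{2aM_f\log n/(nh)}$$
has minimum $\kappa\psi A_\beta(K^\circ)/A_\beta$. Let $h^\circ$ be its minimizer rounded down to the grid. Since $\tau(h^\circ)^2=\tau_*^2+\varepsilon+o(1)$,
$$LB_\beta(K^\circ)(h^\circ)^\beta+\tau(h^\circ)\|K^\circ\|\sigma(h^\circ)\le(\kappa+O(\varepsilon))\psi.\tag{7}$$

The numbers $B_\beta(K)$ are bounded above, and they are bounded below because $A_\beta(K)\ge A_\beta$. So $h^\circ$ and all $h_K$ lie in $[h_n/C_1,C_1h_n]$ for some $C_1\ge1$.

For $\eta\le\eta'\le2C_1h_n$, both biases in (6) are $O(\sigma(\eta'))$. We can therefore fix $C_0$ so that, on $\Omega$, a grid point $h\le2C_1h_n$ passes whenever
$$\|K_\eta*(P_n-P)\|_\infty\le\tau(\eta)\|K\|\hat\sigma(\eta)\quad\text{for all }K\in\mathcal K\text{ and grid points }\eta\le h.$$
For such $h$, Lemma 6 gives
$$\Pr(\Omega,\ h\text{ does not pass})\le\sum_{\eta\le h}\eta^{\tau(\eta)^2-1-o(1)}\le Ch^{\varepsilon/2}\min(1,h/\bar h)^{q/2}.\tag{8}$$
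In particular, $h_0\ge C_1h_n$ w.h.p.

In the next two subsections we work on $\Omega\cap\{h_0\ge C_1h_n\}$ and prove that w.h.p.
$$\|\hat f-f\|_\infty\le(\bar\kappa+O(\varepsilon))\psi.\tag{9}$$
Let $H$ be the largest grid point not exceeding $Rh_n$, where $R\ge2C_1$.

### 6.3. The case $\hat h\ge H$

Apply (6) at the bandwidths $H\le\hat h$, and use $|\Delta-\bar\Delta|\le4$. This gives $\|\hat f-W_H*f\|_\infty\le C\sigma(H)$.

Next, use the argument for (4), followed by (6) at the bandwidths $h^\circ\le H$. This gives
$$\|K^\circ_{h^\circ}*f-W_H*f\|_\infty\le\tau(h^\circ)\|K^\circ\|\sigma(h^\circ)+C_0\sigma(H)+o_P(\psi).$$
Adding the bias of $K^\circ_{h^\circ}$ and using (7), we obtain
$$\|\hat f-f\|_\infty\le(\kappa+O(\varepsilon))\psi+C_2\sigma(H)+o_P(\psi),$$
where $C_2$ does not depend on $R$. Fix $R$ so large that $C_2\sigma(H)\le\varepsilon\psi$. Then (9) holds in this case.

### 6.4. The case $\hat h<H$

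Here $C_1h_n\le h_0\le R^3h_n$, so $\hat\beta-\beta=o(1)$. Thus $K=K[\hat\beta]$ is good for both $\beta$ and $\hat\beta$. Since $\mathcal B$ omits $(1-\varepsilon,1)$, we have $\hat\beta\ge1$ exactly when $\beta\ge1$.

Choose $\ell^*\ge1$ larger than every $\ell_K(H)$. Then choose $\lambda^*\ge5^{m+1}\ell^*$ so that $(\ell^*+1)(\lambda^*)^{-b}\le\varepsilon$ throughout $\mathcal B$.

Let $\mathcal G$ consist of the functions $K^{(\lambda)}-K^{(1)}$ and $(1-w)K^{(1)}+wK^{(\lambda)}$, for all $K\in\mathcal K_0$, $\lambda\in[1,\lambda^*]$, $w\in[0,1]$ and all exponents arising from $\mathcal B$. The differences are null. Apply Lemma 7 with $\delta=\varepsilon/2$ at each of the boundedly many grid points $h\in[h_n/C_1,Rh_n]$.

On these compact parameter ranges, interchanging $\beta$ with $\hat\beta$, or $\sigma$ with $\hat\sigma$, changes the bounds below by $o(1)$. We write $a,b$ for the exponents of $\hat\beta$. With $\theta=f/\varrho$ we have
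$$Y_\lambda=\theta+d_\lambda+Z_{K^{(\lambda)}}+o(1),\qquad|d_\lambda|\le a\,\ell_K(h)\lambda^{-b}+o(1),\tag{10}$$
where $d_\lambda$ is the normalized bias and $d_\lambda-d_1=D_{K^{(\lambda)}-K^{(1)}}$.

**W.h.p. $h_K$ is accepted.** Condition (T1) follows from (10) and (2).

For (T2), note that by (10) and (1), every atypical $x$ has $|Z_\varphi(x)|>\varepsilon/4$ for some $\varphi$ in a fixed finite net of $\mathcal G$. Take $J=2SI$ with $I$ an integer. The average of $|Z_\varphi|$ over any block is at most
$$\sup_x\frac1I\sum_{i=0}^{I-1}|Z_\varphi(x+2Sih)|=\max_{\tilde\varphi}\|Z_{\tilde\varphi}\|_\infty.$$
Here $\tilde\varphi$ runs over the $2^I$ functions $I^{-1}\sum_i\pm\varphi(\cdot+2Si)$, each of norm $\|\varphi\|/\sqrt I$. By Lemma 6, the maximum is w.h.p. at most $2\|\varphi\|/\sqrt I$. Markov's inequality on each block now gives (T2), once $I$ is a large enough constant.

**Consequently $\hat h$ is accepted and $\hat h\ge h_K$.** This is clear if $h_K\ge h_0/R^2$, because $h_K\le h_0$. Otherwise $h_0>R^2h_K\ge H>\hat h$. Then $\hat h$ is not the default value, so it is accepted, and $\hat h\ge h_0/R^2>h_K$.

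Take $h=\hat h$ and $\ell=\max(1,\ell_K(h))\le\ell^*$. The formula for $A_\beta(K)$ gives $\varrho\,\ell_K(h)^a=(1+o(1))\psi A_\beta(K)/A_\beta$. Since $h\ge h_K$, we also have $\ell_K(h)^a\ge2^{-\varepsilon/2}-o(1)$. Hence
$$\varrho\,\ell^a\le(1+O(\varepsilon))\psi.\tag{11}$$

**Basic bounds.** Fix $x$ and write $s=s(x)$. By (10) and (2),
$$|Y_\lambda-\theta|\le U_\lambda(\ell,s)+O(\varepsilon)\qquad(1\le\lambda\le\lambda^*).\tag{12}$$
By (3) and (T1), $|d_\lambda-d_1|\le a+a\lambda^{-b}+(1-s)N_\lambda+O(\varepsilon)$. Together with (10), this gives
$$|d_1|\le c_\lambda(\ell)+(1-s)N_\lambda+O(\varepsilon).\tag{13}$$
Lemma 5 now yields
$$|Y_1-\theta|\le c_\lambda(\ell)+bs+(1-s)\nu_\lambda+O(\varepsilon).\tag{14}$$
Inequality (14) extends to all $\lambda\ge1$, by the choice of $\lambda^*$ and the monotonicity of $\nu_\lambda$.

Use $\nu_\lambda\le b\lambda^a$ in (14). Take first $\lambda=(\ell+1)/(1-s)$, as a limit if $s=1$, and then $\lambda=\ell+1$. We obtain
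$$|Y_1-\theta|\le\min\{V(\ell,s),\ a+(\ell+1)^a\}+O(\varepsilon).\tag{15}$$

**Atypical points, $\beta\ge1$.** Take $(\ell',s')=(\ell,s)$ in the definition of $T$. By (12) and (15), $T\ge\theta-\ell^a-O(\varepsilon)$.

For arbitrary $(\ell',s')$, the same two bounds and Lemma 8(c) show that the expression in braces is at most $\theta+\ell^a+O(\varepsilon)$. Here we use $\Lambda\le2\ell^*\le\lambda^*$. Thus $|T-\theta|\le\ell^a+O(\varepsilon)$.

By (15), $|Y_1-\theta|\le\ell^a+2+O(\varepsilon)$. So the truncation does no harm, and
$$|Y_1+\Delta-\theta|\le\ell^a+O(\varepsilon).\tag{16}$$

**Typical points, $\beta\ge1$.** Here $\Delta=0$. If $\ell\le\ell_0$, then (16) follows from (12), (14) and Lemma 8(a).

Let $\ell\ge\ell_0$, and take $\lambda$ from Lemma 8(b). Typicality and (10) give
$$|Y_1-\theta-Z_{K^{(\lambda)}}|\le c_\lambda(\ell)+O(\varepsilon),$$
while (13) bounds $|Y_1-\theta-Z_{K^{(1)}}|$. Average these two bounds with weights $w$ and $1-w$, and apply (2). Since a convex combination with weights $1-s$ and $s$ is at most the maximum,
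$$|Y_1-\theta|\le c_\lambda(\ell)+\max\big\{(1-w)N_\lambda,\ \|(1-w)K^{(1)}+wK^{(\lambda)}\|\big\}+O(\varepsilon).$$
Put $p=b\lambda^a$ and $N=N_\lambda$. The squared norm equals $(1-w)b^2+wp^2-w(1-w)N^2$.

If $N\le b$, take $w=0$, and the maximum is $b$. Otherwise take $1-w=p^2/(N^2+p^2-b^2)$, and both entries equal $p^2N/(N^2+p^2-b^2)$. In either case, the arithmetic–geometric mean inequality bounds the maximum by $p^2/(2\sqrt{p^2-b^2})$. Lemma 8(b) now gives (16).

Since $|\bar\Delta|\le2\varepsilon$, (16) and (11) prove (9) for $\beta\ge1$.

**The case $\beta<1$.** By (11), (12) and (15), it suffices to show that
$$\min\{a\ell+b,\ a+(\ell+1)^a\}\le\tfrac32\ell^a.$$
For $\ell\le5$ we have $(a\ell+b)\ell^{-a}\le(1+4a)5^{-a}\le3/2$, using $5^a\ge1+1.6a+1.28a^2$. For $\ell\ge5$ we have $a\ell^{-a}+(1+1/\ell)^a\le1/(e\log5)+1.2<3/2$. This completes the proof of (9).

### 6.5. Moments

Let $q>0$. The error is always at most $Cn$, so $\Omega^c$ contributes $o(\psi^q)$ to its $q$-th moment.

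On $\Omega\cap\{h_0=h\}$ with $h<C_1h_n$, the error is at most $C\sigma(h)$, and the next grid point does not pass. On the part of $\Omega$ where no point passes, the error is at most $C\sigma(h_{\min})$. By (8), these events contribute at most
$$C\sum_{h\le C_1h_n}\sigma(h)^qh^{\varepsilon/2}(h/\bar h)^{q/2}\le Ch_n^{\varepsilon/2}\Big(\frac{\log n}{n\bar h}\Big)^{q/2}=o(\psi^q),$$
because $\beta\le r$.

On $\Omega\cap\{h_0\ge C_1h_n\}$, use (6) to compare $\hat h$ with the grid point just below $h_n/R^2$. This shows that the error is at most $C\psi$. Together with (9), we obtain
$$(E\|\hat f-f\|_\infty^q)^{1/q}\le(\bar\kappa+O(\varepsilon)+o(1))\psi.\tag{17}$$

### 6.6. Letting $m$ grow

Choose $n_m\uparrow\infty$ so that, for $n\ge n_m$, the following quantities for the $m$-th estimator are below $1/m$: the remainders in parts 1 and 2, the exceptional probability in (9), and the remainder in (17). This is possible because all the bounds are uniform. Use the $m$-th estimator when $n_m\le n<n_{m+1}$.

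Fix $(\beta,L,M)$. For large $m$, every $f\in\mathcal D(\beta,L,M)$ gives an admissible triple with $M_f\le M$. Theorem 1 follows. ∎

## 7. Lower bounds

The bump constructions follow the ideas of [9, 10, 12, 15]. Proposition 3 also uses sparse mixtures in the manner of Ingster [8].

### 7.1. The construction

By Lemma 4(a), choose an even $u\in C_c^\infty$ with $\int u=0$, with $[u]_\beta$ just below $L$, and with $u(0)/([u]_\beta^a\|u\|^b)$ close to $A_\beta$.

Since $M$ is effective, Gaussian smoothing and dilation give a positive density $f_0$ with bounded derivatives of all orders, with $[f_0]_\beta<L$, and with maximum $f_0(x_0)$ just below $M$.

If $\beta=k$ is an integer, one adjustment is needed. Let $\mathcal J$ be an open interval of length $L$ containing the closure of the range of $f_0^{(k)}$. Choose $c$ with $c+u^{(k)}(\mathbb R)\subset\mathcal J$; in particular $c\in\mathcal J$.

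For small $\eta>0$, there is $\chi\in C_c^\infty$ with $\int\chi=0$ and $-\eta\le\chi^{(k)}\le1=\chi^{(k)}(0)$. To construct it, take a narrow bump of height one, cancel its moments of orders $0,\dots,k$ by a small function supported elsewhere, and integrate $k$ times. Add
$$(c-f_0^{(k)}(x_0))\,t^k\chi((\cdot-x_0)/t)$$
to $f_0$, with $t$ small. This makes $f_0^{(k)}(x_0)=c$ and keeps the range of $f_0^{(k)}$ inside $\mathcal J$. It changes $f_0$ itself arbitrarily little.

Let $I_0$ be a small interval around $x_0$ on which $f_0\ge M_0$, where $M_0$ is close to $M$. Given $\lambda>0$, define $h$ by
$$nh^{2\beta+1}\|u\|^2=2M_0\lambda^2a\log n.$$
Place $N\asymp1/h$ disjoint intervals, called *sites*, in $I_0$. Each has length a large constant times $h$, and their centres are $x_i$. Site $i$ *carries* $g$ if $h^\beta g((\cdot-x_i)/h)$ is added to $f_0$. The height $h^\beta u(0)$ can be made arbitrarily close, in ratio, to $\lambda^b\psi_n$.

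For large $n$, the resulting density lies in $\mathcal D(\beta,L,M)$ when each site carries $0$ or $u$. Sites may also carry $-u$, unless $\beta$ is an even integer. The seminorm bound is checked as follows.

- For integer $\beta$, the $k$-th derivative stays in $\mathcal J$. If $k$ is odd, $u^{(k)}$ and $-u^{(k)}$ have the same range.
- For $\alpha>0$, the well-separated bumps together have seminorm at most $[u]_\beta$. At distances below a small fixed $t$, $f_0$ adds only $O(t^{1-\alpha})$. At larger distances the bumps add only $o(1)$ to $[f_0]_\beta$.

All bumps have integral zero. So the law of the site counts does not depend on the bumps, and w.h.p. all counts are $1+o(1)$ times their means. We condition on such counts, which makes the sites independent.

Let $p_i(g)$ be the conditional density of the data in site $i$ when it carries $g$. Under $p_i(g)$, the variable $\log(p_i(g)/p_i(\tilde g))$ has mean at most $(1+o(1))nh^{2\beta+1}\|g-\tilde g\|^2/(2M_0)$ and variance $O(\log n)$. Hence, w.h.p. under $p_i(g)$,
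$$p_i(\tilde g)/p_i(g)\ge h^{\lambda^2\|g-\tilde g\|^2/\|u\|^2+o(1)}.\tag{18}$$

### 7.2. Proof of Theorem 2

(a) Choose $\lambda<1$ so that the height exceeds $z\psi_n$. Let the sites carry $\pm u$ with independent uniform signs. An estimate within $z\psi_n$ of the density determines all the signs.

The Bayes probability of finding all the signs is $\prod_i(1-e_i)$, where $e_i=\frac12\int\min(p_i(u),p_i(-u))$. By (18) with $g=0$, $e_i\ge h^{\lambda^2+o(1)}$. Thus $\sum e_i\to\infty$, and the product tends to zero.

(b) Choose $\lambda<\tau_*$, with $\lambda>1$ if $q>0$, so that the height is at least $z'\psi_n$ for some $z'>z$. Let $Q_0$ be the law of the sample under $f_0$. Let $Q_i$ be its law when only site $i$ carries $u$, and put $\bar Q=N^{-1}\sum_iQ_i$.

Suppose the conclusion fails. Then, along a subsequence, the event
$$E=\{\|\tilde f_n-f_0\|_\infty\ge(z'-z)\psi_n\}$$
has $\bar Q(E)\ge\eta$ for some $\eta>0$.

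We have $d\bar Q/dQ_0=N^{-1}\sum_jp_j(u)/p_j(0)$. Under $Q_i$, the terms with $j\ne i$ have mean one, and (18) controls the term $j=i$. So $d\bar Q/dQ_0\le4/\eta+h^{1-\lambda^2-o(1)}$ with $\bar Q$-probability at least $1-\eta/2$. It follows that
$$Q_0(E)\ge c\min(1,h^{\lambda^2-1+o(1)}).$$
The density $f_0$ belongs to a Hölder ball of every smoothness. If $q=0$, then $\lambda<1$ and $Q_0(E)\ge c$. This contradicts rate adaptivity at any $\beta'\in(\beta,r)$.

If $q>0$, then
$$E_{f_0}\|\tilde f_n-f_0\|_\infty^q\ge n^{-qb/2-a(\lambda^2-1)-o(1)}.$$
But $qb/2+a(\tau_*^2-1)=qr/(2r+1)$, read as $q/2$ when $r=\infty$, and $\lambda<\tau_*$. This contradicts rate adaptivity for $\beta'$ close enough to $r$. ∎

For integer $\beta=k$, the same proof applies to the smaller class $\{\|f^{(k)}\|_\infty\le L/2,\ f\le M\}$, provided $M$ is effective for that class. One takes $\mathcal J=(-L/2,L/2)$. In particular, the constant in the Lipschitz example of §1 is optimal.

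### 7.3. Proof of Proposition 3

**The bumps.** Put $s=0.7$ and $\lambda=1.69$, so that $\sqrt{1+q/2}<\lambda<1+s$. As $\beta\to0$, the quantity $(\vartheta^a+(1-\vartheta)^a)^{1/b}$ tends to $\vartheta^{-\vartheta}(1-\vartheta)^{\vartheta-1}$, which is close to $1$ for small $\vartheta$. Fix $\vartheta\in(0,1/2)$ so that, for all small $\beta$,
$$(1+q/2)^{b/2}(\vartheta^a+(1-\vartheta)^a)<\lambda^b.\tag{19}$$
Let $u=(1-|x|^\beta)_+$. Any $g$ with $g(0)=1$ and $[g]_\beta\le1$ dominates $u$ on $[-1,1]$, so $A_\beta=\|u\|^{-b}$. Define
$$g_+=(1-\vartheta)u,\qquad g_-=-\vartheta u,\qquad g_0=\min(g_+,\vartheta/2).$$
The functions $g_0$ and $g_+$ differ only on $|x|<x_*$, where $(1-\vartheta)(1-x_*^\beta)=\vartheta/2$. The number $x_*$ is exponentially small in $1/\beta$, while $\|u\|\asymp\beta$. Hence $d=\lambda\|g_+-g_0\|/\|u\|$ satisfies $2s^2+2d^2<1$ for small $\beta$.

Moreover, splitting the range of $\rho$ at $1/2$,
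$$[g_0]_\beta\le(1-\vartheta)\sup_{x_*\le\rho<1}\frac{1-\rho^\beta}{(1-\rho)^\beta}\le\max(2^\beta\vartheta/2,\,2\beta)\le\vartheta.$$

Fix such a $\beta$. Subtract wide, low bumps from $g_\pm$ and $g_0$ to make their integrals zero. This changes all relevant norms arbitrarily little, so the strict inequalities persist. Use the construction of §7.1 with $f_0$ a wide Gaussian and $M$ just above its maximum. Take $L'$ just above $\vartheta$ and $L$ just above $1-\vartheta$.

**Two priors.** Let $w=h^{1-s^2}$. Under the prior $\pi_0$, the sites independently carry $g_-$ or $g_0$, each with probability $1/2$. Under $\pi_1$ they carry $g_-,g_0,g_+$ with probabilities $1/2,\ 1/2-w,\ w$. These priors are supported on $\mathcal D(\beta,L',M)$ and $\mathcal D(\beta,L,M)$, respectively.

Let $\mu_i^0,\mu_i^1$ be the mixture densities at site $i$. Then
$$\sum_i\chi^2(\mu_i^1,\mu_i^0)\le2w^2\sum_i\chi^2(p_i(g_+),p_i(g_0))\le h^{1-2s^2-2d^2-o(1)}\to0.$$
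So the samples under the two priors can be coupled to coincide w.h.p.

**Ambiguous sites.** The posterior probability of $g_-$ at site $i$ under $\pi_0$ is $p_i(g_-)/(2\mu_i^0)$. That of $g_+$ under $\pi_1$ is $wp_i(g_+)/\mu_i^1$. Let $\zeta_i$ be the smaller of the two. Since $\mu_i^1\le\mu_i^0+wp_i(g_+)$,
$$\int\zeta_i\mu_i^0\ge\tfrac14\int\min(p_i(g_-),wp_i(g_+))\ge h^{o(1)}\min\big(h^{c^2},h^{1-s^2+c^2s^2}\big),$$
where $c=\lambda/(1+s)<1$. The last step is (18) with $g=(sg_-+g_+)/(1+s)$. Both exponents are less than $1$. The $\zeta_i$ are conditionally independent and lie in $[0,1]$, so $\sum\zeta_i\to\infty$ in probability under $\pi_0$. By the coupling, the same holds under $\pi_1$.

Given an estimator $\tilde f$, let $t$ be a median of the values $(\tilde f-f_0)(x_i)$ with weights $\zeta_i$. The posteriors are product measures. So under $\pi_0$, w.h.p. some site with value at least $t$ carries $g_-$. Under $\pi_1$, w.h.p. some site with value at most $t$ carries $g_+$.

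Under the coupling, the two sup-norm errors therefore add up to at least $h^\beta(g_+(0)-g_-(0))$ w.h.p. This quantity is arbitrarily close, in ratio, to $\lambda^b\psi_n(\beta,1,M)$. By (19), it exceeds
$$(1+q/2)^{b/2}\big(\psi_n(\beta,L',M)+\psi_n(\beta,L,M)\big)$$
by a fixed factor. The claim follows directly for $q=0$, and by Minkowski's inequality for $q\ge1$. ∎
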